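# Solvability and viability of the geometric equations of state in curved Friedmann–Lemaître universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Requiring a Friedmann–Lemaître–Robertson–Walker (FLRW) model to admit matter or Ricci collineations fixes an equation of state. For closed and open models with ten collineations the resulting constraint has remained unsolved. In this case the energy-momentum or Ricci tensor is a metric of constant curvature $c$. We decide, for every real $c$, whether the constraint is solvable by quadratures. For matter collineations it never is. For Ricci collineations it is exactly when $c=-1/6$, and we give all the solutions for this value. We also find the values of $c$ that allow a big bang model in which the tensor stays non-degenerate and the dominant energy condition holds. With matter collineations such a model is closed, has $-1/12<c<0$ and ends up accelerating. With Ricci collineations it is open, has $-1/4\le c<0$ and always decelerates.

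## 1 Introduction

The field equations leave the scale factor of an FLRW model undetermined until an equation of state is chosen. Apostolopoulos and Tsamparlis [1] proposed to obtain this equation from the existence of a proper matter collineation (MC) or Ricci collineation (RC). They found linear and non-linear equations of state for flat models, and for curved models with a single additional collineation.

The collineations themselves were classified in [2, 3]. If the spatial curvature is $k=\pm1$ and the relevant tensor is non-degenerate, there are six, seven or ten of them. The seven-dimensional case is integrated in [1, 2]. For the ten-dimensional case Camci and Barnes [2] obtained a fourth order equation for the scale factor, which they could not analyse fully. The only solutions they list for $k\ne0$ are de Sitter and anti-de Sitter spacetime, where no collineation is proper. The same cases are left unsolved in [1], and we know of no later solution.

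This paper treats that remaining case. We obtain:

a. a complete decision on solvability by quadratures (Theorems 1 and 3);

b. all solutions in the one solvable case, including closed and open models with four proper RCs that satisfy the energy conditions (Table 2);

c. the exact parameter ranges for viable big bang models, whether solvable or not (Theorems 2 and 4).

Section 2 contains the integrability criteria and section 3 reduces the constraints to first order. Section 4 treats MCs and then RCs. Section 5 discusses the results.

## 2 General comments on collineations and quadratures

Let $K$ denote $T_{ab}$ or $R_{ab}$. A collineation is a vector field $\xi$ with $\mathcal L_\xi K=0$. A non-degenerate $K$ is a metric, so it has ten independent local collineations exactly when it has constant curvature.

We call an equation $dz/ds=A(s,z)$, with $A$ algebraic, *solvable by quadratures* if it has a non-constant Liouvillian first integral. This means a first integral built from rational functions by finitely many algebraic operations, integrations and exponentiations. The notion is invariant under algebraic changes of variables.

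Singer's theorem [4] states that a rational equation with such an integral has an integrating factor $R$ for which $dR/R$ is a rational 1-form. Our equations become rational in suitable algebraic variables. If one of them is solvable, $dz-A\,ds$ therefore has an integrating factor with $G=R_z/R$ algebraic. From $R_s+(AR)_z=0$ we get

$$G_s+(AG+A_z)_z=0. \tag{1}$$

Averaging over conjugates, we may take $G\in\mathbb C(s,z,A)$. Testing such a condition along an invariant curve is an established method; see [5, 6]. We need two versions of it.

**Lemma 1.** *Let $z=\varphi(s)$ be a holomorphic solution on a punctured disc about $s=0$, with $A$ holomorphic and single-valued near its graph. Suppose that $J=\exp\int A_z\,ds$ is single-valued along it and that $\operatorname{Res}_0(JA_{zz})\neq0$. If the equation is solvable by quadratures, then $\varphi$ is algebraic.*

*Proof.* The poles of $G$ lie on an algebraic curve. If $\varphi$ is not algebraic, $G$ restricts to a meromorphic function on the punctured disc. Then (1) gives $d(JG)/ds=-JA_{zz}$, so the residue vanishes. ∎

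The residue may be computed in any local holomorphic coordinates $\tilde s(s)$, $\tilde z(z)$. Indeed, under $z=f(\tilde z)$ the function $G$ is replaced by $f'G+f''/f'$.

**Lemma 2.** *Let $A=az(1+b_1z+b_2z^2+\cdots)$ with $a,b_j\in\mathbb C(s)$, and put $D=a^{-1}d/ds$. Suppose that $(D+1)h=0$ has no non-zero rational solution and $(D+1)h=b_1$ has no rational solution. If the equation is solvable by quadratures, there are rational functions $g_1,g_2$ with*

$$(D+2)g_1=b_2,\qquad (D+3)g_2=b_3-b_1g_1. \tag{2}$$

*Proof.* Expand $G=\sum G_n(s)z^n$ as a Laurent series with rational coefficients. With $b_0=1$ and $b_j=0$ for $j<0$, equation (1) reads

$$DG_n+(n+1)\Big[\sum_{j\ge0}b_jG_{n-j}+(n+2)b_{n+1}\Big]=0 .$$

Suppose the lowest non-zero coefficient has index $m$. If $m=-2$, then $1/G_{-2}$ solves $(D+1)h=0$. If $m\le-3$, the equations for $n=m,m+1$ show that $h=-G_{m+1}/[(m+2)G_m]$ solves $(D+1)h=b_1$. Both are excluded.

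Hence $G$ has at most a simple pole, and $G_{-1}$ is constant. The equation for $n=0$ is $(D+1)G_0=-(G_{-1}+2)b_1$, which forces $G_{-1}=-2$ and $G_0=0$. The equations for $n=1,2$ then give (2), with $g_1=-G_1/2$ and $g_2=-G_2/6$. ∎

## 3 The constraint equations of the FLRW models

Write the metric as $S^2(\tau)(-d\tau^2+d\Sigma_k^2)$ and take the cosmological constant to be zero. Primes denote $d/d\tau$ and $x=S'/S$. Let $\mu$ and $p$ be the energy density and pressure for comoving observers, and let $w=p/\mu$. Then $K=K_0\,d\tau^2+y\,d\Sigma_k^2$, where

$$\text{MCs:}\quad K_0=\mu S^2=3(x^2+k),\qquad y=pS^2=-2x'-x^2-k, \tag{3}$$

$$\text{RCs:}\quad K_0=\tfrac12(\mu+3p)S^2=-3x',\qquad y=\tfrac12(\mu-p)S^2=x'+2(x^2+k). \tag{4}$$

Put $F=|y|^{1/2}$ and $d\ell=|K_0|^{1/2}d\tau$. The tensor $K$ has constant curvature $c$ exactly when

$$y'^2=4K_0\,y\,(k-cy),\qquad F_{\ell\ell}=-c\,\operatorname{sgn}(K_0)F . \tag{5}$$

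The second equation follows from the first wherever $y'\ne0$. For $k\neq0$ these equations make $y$ non-constant, with isolated critical points. Taking $x$ as the independent variable, we obtain

$$\text{MCs:}\quad (y+x^2+k)^2\,y_x^2=48(x^2+k)\,y\,(k-cy), \tag{6}$$

$$\text{RCs:}\quad (y-2x^2-2k)\,y_x^2=12\,y\,(cy-k). \tag{7}$$

Once $y(x)$ is known, $\tau$ and $S$ follow by quadratures.

To see (5) as an equation of state, set $(w_0,w_1,\Omega)=(K_0,y,k)/(\mu S^2)$. Energy conservation turns it into

$$\left(\tfrac13-\Omega\right)\left[2-\frac{3(1+w)}{w_1}\frac{d(w_1\mu)}{d\mu}\right]^2=4w_0\left(\frac{\Omega}{w_1}-c\right). \tag{8}$$

This is linear in $\Omega$. For $k\ne0$, the pairs $(w,dp/d\mu)$ and $(x,y)$ are therefore algebraic functions of each other. Solving (6) or (7) by quadratures is the same as finding in this way the relation between $w$ and the sound speed.

For $k=0$, equations (6) and (7) are homogeneous and hence solvable. In the RC case (8) gives

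$$\frac{dp}{d\mu}=\frac{1+5w\pm(1-w)\sqrt{-6c(1+3w)}}{3(1+w)} .$$

This corrects the corresponding formula of [1], which uses $\mu+p$ in place of $(\mu+3p)/2$ in $K_0$.

From now on $k=\pm1$. The substitution $(x,y)\to(ix,-y)$ exchanges the two signs of $k$, so solvability need only be decided for $k=-1$.

We call a model on $0<\tau<\tau_+$ **viable** if:

(i) $S\to0$ as $\tau\to0$, so that there is a big bang with a particle horizon;

(ii) $\tau_+=\infty$, or $x$ is unbounded as $\tau\to\tau_+$, so that the history is not cut short;

(iii) $K$ is non-degenerate and $|p|\le\mu$ throughout.

In a viable model $\mu>0$, and (i) makes $x$ unbounded above near $\tau=0$. Hence $K_0>0$ for both tensors, and $x>1$ if $k=-1$.

Condition (iii) gives $|x'|\le2(x^2+k)$. In both cases it follows that $d\ell\ge|dx|/(2\sqrt{x^2+k})$. Thus $\ell$ diverges at any end where $x$ is unbounded, in particular at the big bang.

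Now $F$ is positive on a half-line and satisfies $F_\ell^2+cF^2=k\operatorname{sgn}y$. This forces $c\le0$. Put $\sigma=\sqrt{-c}$. After a shift of $\ell$ there are two possibilities.

- **Type I:** $ky<0$, $\sigma>0$ and $F=\sigma^{-1}\cosh\sigma\ell$.
- **Type II:** $ky>0$, $\ell<0$ and $F=-\sigma^{-1}\sinh\sigma\ell$, or $F=-\ell$ if $\sigma=0$. Here $F_\ell\le-1$. Since $\ell$ is bounded above, $x$ is bounded at late times and $\tau_+=\infty$.

## 4 Geometric equations of state

### 4.1 Geometric equations of state for MCs

#### Solvability

Take $k=-1$ and set $r=x^2-1$, $Y=-y/3$, $\lambda=-3c$. Equation (6) becomes

$$(3Y-r)^2(1+r)\,Y_r^2=4rY(1+\lambda Y). \tag{9}$$

It is rational in the variables $\sqrt{r/(1+r)}$ and $\sqrt{Y/(1+\lambda Y)}$.

Introduce $s=\sqrt{Y/r}$, $z=r/(1+r)$, $q=3s^3-s-2$ and $m=\lambda s^2-1$. Then

$$\frac{dz}{ds}=\frac{a\,z(1-z)}{1-2(\sqrt{1+mz}-1)/q},\qquad a=-\frac{2(3s^2-1)}{q}, \tag{10}$$

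so that

$$b_1=\frac mq-1,\qquad b_2=\frac{m^2}{q^2}-\frac{m^2}{4q}-\frac mq .$$

We have $q=(s-1)(3s^2+3s+2)$. The residue of $a$ is $-1/2$ at $s=1$ and is non-real at the other two roots. Hence $(D+1)h=0$ has no non-zero rational solution.

**Case A: $\lambda\ne5$.** A rational solution of $(D+1)h=b_1$ has at most simple poles, located at the roots of $q$. Writing $h+1=P/q$ with $P$ a polynomial, we get

$$qP_s-(15s^2-3)P=-6\lambda s^4+(6+2\lambda)s^2-2 .$$

The left side sends $s^n$ to $(3n-15)s^{n+2}+(3-n)s^n-2ns^{n-1}$, so $\deg P\le5$. All coefficients except that of $s^2$ together give $P=\frac35\lambda s^5-\frac15\lambda s^3-\frac23$. The coefficient of $s^2$ then requires $\lambda=5$. So in Case A the hypotheses of Lemma 2 hold.

Let $W=\exp(2\int a\,ds)$, normalised by $W\sim(s-1)^{-1}$. If $g_1$ existed, then $(Wg_1)_s=Wab_2$, and the residue of $Wab_2$ at $s=1$ would vanish. To compute this residue put

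$$L_n=-2^{16}\operatorname{Res}_{s=1}(s^nW/q^3).$$

This is a cubic polynomial in $n$ with third difference $-128$. Since $(s^nW/q^2)_s$ has no residue,

$$(30-3n)L_{n+2}=(6-n)L_n-2nL_{n-1}.$$

The relations for $n=0,1,2$ determine the cubic:

$$(L_0,\dots,L_9)=(3975,\,2049,\,795,\,85,\,-209,\,-215,\,-61,\,125,\,215,\,81).$$

Since $Wab_2=-\frac12(3s^2-1)(4m^2-m^2q-4mq)W/q^3$, we find

$$\operatorname{Res}_{s=1}(Wab_2)=2^{-14}(49\lambda^2+86\lambda+249).$$

This is positive for all real $\lambda$, so the equation is not solvable.

**Case B: $\lambda=5$.** The point $(s,z)=(1,0)$ is a saddle of (10). Its separatrix transverse to $z=0$ is a holomorphic solution $Y=r+O(r^2)$.

We apply Lemma 1 in the variables $(\sqrt Y,\sqrt r)$, using the local coordinates defined by $5Y=\sinh^2(\sqrt5\,\eta)$ and $r=\sinh^2\alpha$. The equation and the separatrix are

$$\frac{d\alpha}{d\eta}=A=\frac12\left(\frac{3Y}{\sinh^2\alpha}-1\right),\qquad \eta=\alpha-\frac13\alpha^3+\frac{29}{80}\alpha^5+\cdots .$$

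Along the separatrix,

$$A_\alpha\,d\eta=-(2+\eta_\alpha)\coth\alpha\,d\alpha,\qquad A_{\alpha\alpha}\,d\eta=(2+\eta_\alpha)(3\coth^2\alpha-1)\,d\alpha .$$

Thus $J=\alpha^{-3}(1-\frac{113}{320}\alpha^4+\cdots)$ and $A_{\alpha\alpha}\,d\eta=9\alpha^{-2}(1+\frac{403}{720}\alpha^4+\cdots)\,d\alpha$. The residue is $119/64\neq0$. It remains to show that the separatrix is not algebraic.

Suppose it is. Every branch of $Y(r)$ then satisfies (9). Comparison of leading orders shows that no branch has a pole at finite $r$, and that no branch is bounded at infinity.

A leading term $Cr^j$ at infinity requires either $j=2\sqrt\lambda<1$, which fails here, or $j=1$ and $C=C_\pm=(1\pm2\sqrt5)/3$. The first non-integer exponent $j$ in the Puiseux series would have to satisfy $1+(3C_\pm-1)j=0$, which has no rational solution. Hence every branch has the form

$$Y=C_\pm r+d_\pm+O(1/r),\qquad d_\pm=\pm(1-5C_\pm)/\sqrt5 .$$

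The algebraic function $(Y-C_+r-d_+)(Y-C_-r-d_-)$ therefore has no poles, including at infinity, and is constant. But its derivative at $r=0$ along $Y=r+O(r^2)$ is $16/3$. This contradiction completes the case, and we have proved:

**Theorem 1.** *For $k=\pm1$ and every real $c$, the constraint (6) for ten MCs is not solvable by quadratures.*

#### Viable models

Consider first Type II. The integral $\int\sqrt{x^2+k}\,d\tau$ converges at $\tau=\infty$. This forces $k=-1$ and $y<0$. Since $x'$ is bounded, it also forces $x\to1$.

By (iii), the ratio $\Theta=\sqrt{x^2-1}/F$ is at least $1/\sqrt3$. From $x'\ge-(x^2-1)/2$ and $F'\le-\sqrt{3(x^2-1)}$ we get

$$\Theta'\ge\sqrt3\,\Theta^2-\tfrac12x\Theta\ge\sqrt3\,(1-x/2)\,\Theta^2 .$$

So $\Theta$ blows up in finite time, and Type II is impossible.

In Type I with $k=-1$ we have $x'\le-1/(2\sigma^2)$. This is incompatible with $x>1$ and (ii).

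Therefore $k=1$ and $y=-\sigma^{-2}\cosh^2\chi$, where $\chi=\sigma\ell$. Put $\nu=\sqrt{-3c}$, $\rho=x^2+1$ and $u=|y|/\rho=-3w$. Then $2x'=|y|-\rho$.

Near the big bang $|y|>1$, so $x'>0$ at any zero of $x$. Hence $x$ has a fixed sign there, which is positive by (i). While $x>0$,

$$\frac{d\rho}{d\ln S}=|y|-\rho,\qquad \frac{d\chi}{d\ln S}=\nu\sqrt{\frac{\rho}{\rho-1}},\qquad \frac{d\ln u}{d\ln S}=1-u+2\nu\sqrt{\frac{\rho}{\rho-1}}\tanh\chi . \tag{11}$$

The second equation gives $|y|\ge\text{const}\cdot S^{-2\nu}$ as $S\to0$. The first reads $d(\rho S)=|y|\,dS$. Since $\rho S>0$, the integral $\int_0|y|\,dS$ must converge. Thus $\nu<1/2$, that is, $c>-1/12$.

It follows that $|y|>12$, so $x'>0$ whenever $x^2\le11$. Hence $x$ stays bounded away from zero in the future, and (11) continues to $S=\infty$. There $\chi$, $|y|$ and $\rho$ tend to infinity, and the last equation gives $u\to1+2\nu$.

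Conversely, let $0<\nu<1/2$. Start at $\chi=0$ with $\rho=\rho_0>12$ so large that

$$u_0+2\nu\sqrt{\rho_0/(\rho_0-1)}<1,\qquad u_0=1/(\sigma^2\rho_0).$$

Towards the past, the inequalities $u\le u_0$ and $\rho\ge\rho_0$ persist by (11), and $u$ decays like a power of $S$. So $\rho\sim\text{const}/S$, and $S=0$ is reached in finite conformal time.

Towards the future, $\rho>12$ persists. Then $d\ln u/d\ln S<3-u$, so $u<3$, while $x\to\infty$. The model is viable, and we conclude:

**Theorem 2.** *A viable curved model with ten MCs exists if and only if $k=+1$ and $-1/12<c<0$. Every such model has negative pressure, expands forever, and satisfies*

$$w\to-\tfrac13\left(1+2\sqrt{-3c}\right)\in\left(-\tfrac23,-\tfrac13\right).$$

### 4.2 Geometric equations of state for RCs

#### Solvability

For $k=-1$, equation (7) is

$$2x^2+12y(1+cy)\,x_y^2=2+y. \tag{12}$$

It is put in rational form in (15) below when $c\ne0$. When $c=0$, the variables $x$, $\sqrt y$ and $dx/d\sqrt y$ lie on a quadric, which is a rational surface.

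Put $y=c^{-1}\sinh^2(\sqrt c\,\vartheta)$, read as $\vartheta^2$ if $c=0$, and $u=x_\vartheta$. Then $2x^2+3u^2=2+y$. This has the form of the Hamilton–Jacobi equation of scalar field cosmology, whose reduction to an Abel equation is known [7].

Solutions are orbits of $\dot\vartheta=u$, $\dot u=y_\vartheta/6-2xu/3$. This system has a saddle at $\vartheta=u=0$, $x=1$, with eigenvalues $1/3$ and $-1$. The separatrix $\Gamma$ belonging to $1/3$ has $x^2=1+y/3+\cdots$ and

$$u=\frac\vartheta3(1+u_1\vartheta^2+u_2\vartheta^4+\cdots),\qquad u_1=\frac{6c-1}{18},\qquad u_2=\frac{c^2}{20}-\frac{u_1}{16}-\frac{3u_1^2}{8}.$$

For $A=u(\vartheta,x)$ we have $A_x=-2x/(3u)$ and $A_{xx}=-2(2+y)/(9u^3)$. Along $\Gamma$,

$$JA_{xx}=-\frac{12}{\vartheta^{5}}\exp\left[\left(\frac13-2u_1\right)\vartheta^2+\left(u_1^2-\frac{5u_2}2+\frac{u_1}{24}+\frac c6-\frac18\right)\vartheta^4+\cdots\right].$$

Hence

$$\operatorname{Res}(JA_{xx})=-\tfrac18(6c+1)(5c-3). \tag{13}$$

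By Lemma 1, for $c\ne-1/6,\,3/5$ solvability requires $\Gamma$ to be algebraic. For $c\neq0$ define $\omega$ by $\omega^2=-2/(3c)$, taking $\omega>0$ when it is real. The following four cases cover all real $c$.

**Case A: $c<-1/4$ or $c>1/2$, with $c\ne3/5$.** Write $y=-c^{-1}\sin^2\theta$ with $\theta$ real, and now let $u=x_\theta$. The curve $\Gamma$ is an orbit of

$$\dot\theta=u,\qquad \dot x=u^2,\qquad \dot u=\frac{2xu}{3c}+\frac{\sin2\theta}{6c^2}$$

on the surface $2x^2-3cu^2=2+y$, with $\theta$ taken modulo $\pi$.

Follow $\Gamma$ away from the saddle. If $c<0$, then $x$ increases from $1$ and the surface is compact. If $c>1/2$, then $x$ decreases from $1$ and stays at least $x_0=\sqrt{1-1/(2c)}>0$. In both cases the orbit is bounded and $x$ is strictly monotone. It must therefore tend to the equilibrium $\theta=\pi/2$, $x=x_0$.

The linearisation there has non-zero trace and discriminant $4(x_0^2-3)/(9c^2)<0$, so this equilibrium is a focus. Hence $\Gamma$ meets the line $y=-1/c$ in infinitely many distinct points, and it is not algebraic.

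**Case B: $-1/4\le c\le1/2$, with $c\ne1/3$, and $c=0$ or $\omega\notin\mathbb Q$.** With $X=x^2$, equation (12) reads

$$2X^2+3y(1+cy)X_y^2=(2+y)X. \tag{14}$$

Suppose $\Gamma$ is algebraic. No branch of $X(y)$ has a finite pole, since the middle term would have the highest order there.

At infinity let $X\sim Cy^j$. If $j<1$, the right side cannot be balanced. If $j>1$, we need $2+3cj^2=0$, which is excluded. So $j=1$ and $C=1/(2+3c)$.

A next term $y^j$ with $0<j<1$ would require $2+3c(2j-1)=0$, which is impossible for $|c|\le1/2$. Therefore $X-Cy$ is bounded at infinity on every branch, and is constant. Since $X=1+y/3+\cdots$ on $\Gamma$, this gives $c=1/3$, a contradiction.

**Case C: $c=1/3$, or $c=3/5$, or $\omega$ rational with $\omega^2\ge8/3$ and $\omega\ne2$.** Define $z$ and $s$ by

$$4cy=z+z^{-1}-2,\qquad s=\frac{x}{x+2zx_z},$$

and put $\beta=2-8c$, which is non-zero here. Logarithmic differentiation of (12) gives

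$$\frac{dz}{ds}=\frac{az}{1+s(\phi-1)},\qquad a=\frac{2(1-s)}{(1-s)^2-\omega^2s^2},\qquad \phi=\frac{1-z^2}{1-\beta z+z^2}. \tag{15}$$

Consequently

$$b_1=-\beta s,\qquad b_2=\beta^2s^2-(\beta^2-2)s,\qquad b_3=-\beta\left[\beta^2s^3-2(\beta^2-2)s^2+(\beta^2-3)s\right].$$

The residues of $a$ are $1/(\omega-1)$, at the zero of $t=1+(\omega-1)s$, and $-1/(\omega+1)$. The second shows that $(D+j)h=0$ has no non-zero rational solution for $j=1,2$.

Let $j=1$ or $2$, and let $h$ be rational with $(D+j)h$ a polynomial. Then:

- $h$ has no finite pole, except possibly at $t=0$ when $j/(\omega-1)$ is a positive integer;
- the degree of $h$ at infinity is at most that of $(D+j)h$, because the leading coefficient $j+\frac n2(\omega^2-1)$ of $(D+j)s^n$ is non-zero for $n\ge0$;
- $h_s(1)=0$, because $a(1)=0$.

For $j=1$ there is no pole in Case C. A solution of $(D+1)h=b_1$ would thus be linear with $h_s(1)=0$, hence constant, which is impossible. So Lemma 2 applies.

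For $j=2$ a pole is possible only if $\omega=3$ or $5/3$. Otherwise $g_1$ is a combination of $1$ and $(1-s)^2$. Since

$$(D+2)(1-s)^2=(1+\omega^2)s^2-2s+1,$$

the first equation of (2) requires $\beta^2(\omega^2-1)=2(\omega^2+1)$, or equivalently

$$96c^3+16c^2-23c+2=0 .$$

This polynomial is positive on $[-1/4,0)$ and does not vanish at $1/3$ or $3/5$.

For $\omega=3$ and $5/3$, the function $\psi$ of Table 1 satisfies $(D+2)\psi=s$. The unique rational solution for $g_1$ is

$$g_1=\frac{\beta^2}{1+\omega^2}\left[(1-s)^2-\frac12\right]+\left(2-\frac{\omega^2-1}{\omega^2+1}\beta^2\right)\psi .$$

Let $V$ be the span of $1,s,s^2,s^3$ and the negative powers of $t$ that occur in $\psi$. Since $3/(\omega-1)$ is not an integer, the same comparison of orders shows that $g_2\in V$ and $(g_2)_s(1)=0$.

The linear functional $L$ of Table 1 annihilates $(D+3)g$ for every $g\in V$ with $g_s(1)=0$. This is checked on the basis $1$, $(1-s)^2$, $(1-s)^3$ and $t^{-n}+n(\omega-1)\omega^{-n-1}s$.

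TABLE 1. The third order obstruction.

| | $\omega=3$ | $\omega=5/3$ |
|---|---|---|
| $\beta$ | $70/27$ | $98/25$ |
| $\psi$ | $\frac1{12}(t-6+9t^{-1})$ | $\frac1{52}(27t-44-15t^{-1}-150t^{-2}+250t^{-3})$ |
| $L$ on $1,s,s^2,s^3$ | $0,\ 1,\ \frac4{11},\ \frac3{22}$ | $0,\ 1,\ \frac{36}{43},\ \frac{711}{1462}$ |
| $L$ on $t^{-1},t^{-2},\dots$ | $-\frac{14}9$ | $-\frac25,\ -\frac{76}{125},\ -\frac{418}{625}$ |
| $L(s\psi)$ | $\frac5{22}$ | $-\frac{751}{1118}$ |
| $L(b_3-b_1g_1)/\beta$ | $2-\frac35\beta^2$ | $\frac{22}{13}\left(\frac{55}{289}\beta^2-1\right)$ |

Both entries in the last row are non-zero at the stated values of $\beta$. Thus $g_2$ does not exist, and Case C is not solvable.

**Case D: $c=-1/6$.** Here we allow both signs of $k$. This value corresponds to the known scalar field potential that separates into two oscillators (see [8]). The scale factor can be found directly.

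Put $Q=S^2$ and $N=Q''+4kQ=2yQ=(\mu-p)S^4$. The first equation of (5) becomes

$$\frac{QN'^2}{2N}-Q'N'+\frac{N^2}2+4kNQ-6kQ'^2-24k^2Q^2=0. \tag{16}$$

The derivative of the left side factorises as

$$\frac{Qy'}{y}\left(N''-\frac{N'^2}{2N}+8kN\right).$$

The zeros of $y'$ are isolated, so the second factor vanishes. This means that $N=12\epsilon Z^2$, with $\epsilon=\pm1$ and $Z''+4kZ=0$.

Let $E$ be the constant $Z'^2+4kZ^2$, and put $M=kQ+\epsilon Z^2$. The definition of $N$ and equation (16) are then equivalent to

$$M''+4kM=2\epsilon E,\qquad M'^2+4kM^2=4\epsilon EM .$$

Solving these for each sign of $E$ gives Table 2.

TABLE 2. All curved models whose Ricci tensor has constant curvature $-1/6$, up to translation and reversal of $\tau$. The constants $C,C'\ne0$ and $\delta$ are real. Each formula applies where $S^2>0$.

| $k$ | $S^2$ | $(\mu-p)S^4/(12C)$ |
|---|---|---|
| $+1$ | $C[4\sin^2\tau-\sin^2(2\tau+\delta)]$ | $\sin^2(2\tau+\delta)$ |
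| $-1$ | $C[\sinh^2(2\tau+\delta)-4\sinh^2\tau]$ | $\sinh^2(2\tau+\delta)$ |
| $-1$ | $C[\sinh^2(2\tau+\delta)+4\cosh^2\tau]$ | $\sinh^2(2\tau+\delta)$ |
| $-1$ | $C[\cosh^2(2\tau+\delta)-4\cosh^2\tau]$ | $\cosh^2(2\tau+\delta)$ |
| $-1$ | $C[\cosh^2(2\tau+\delta)+4\sinh^2\tau]$ | $\cosh^2(2\tau+\delta)$ |
| $-1$ | $Ce^{4\tau}+C'e^{\pm2\tau}$ | $e^{4\tau}$ |

The last column and $\mu=3(Q'^2+4kQ^2)/(4Q^3)$ give $\mu$ and $p$ as rational functions of $e^{2i\tau}$ or $e^{2\tau}$. Every one of these equations of state is therefore algebraic. For example, $\delta=0$ and $C>0$ in the first two rows give $S=S_0\sin^2\tau$ and $S=S_0\sinh^2\tau$, with

$$\mu=-3p+12S_0\,|p/3|^{3/2}.$$

In the first row, $x$ and $y$ are rational in $e^{2i\tau}$ and $e^{2i\delta}$. This row is the general solution for $k=1$, so eliminating $\tau$ gives $e^{2i\delta}$ as an algebraic first integral of (7). Combining the four cases:

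**Theorem 3.** *For $k=\pm1$ and real $c$, the constraint (7) for ten RCs is solvable by quadratures if and only if $c=-1/6$. For this value all solutions are listed in Table 2, and their equations of state are algebraic.*

#### Viable models

In a viable model $y>0$ and $x'<0$. Put $v=\sqrt{-x'}$ and $\xi=-F_\ell$. Equations (4) and (5) give

$$2x^2+2k=F^2+v^2,\qquad v'=-2xv+\sqrt3F\xi,\qquad \xi'=-\sqrt3\,\sigma^2Fv. \tag{17}$$

In Type II we have $k=1$ and $\xi\ge1$. The monotone functions $x$ and $F$ converge as $\tau\to\infty$. So $v$ converges, and its limit is zero because $x'=-v^2$. Then $\lim F^2\ge2$, and (17) gives $\liminf v'>0$, a contradiction.

The model is therefore of Type I, with $k=-1$ and $\sigma^2F^2=1+\xi^2$. Since $x>1$ is decreasing, $\tau_+=\infty$.

The function $\xi$ decreases. It must stay positive, for otherwise (17) would drive $v$ to zero in finite time. Hence $\xi$, $F$, $x$ and $v$ all converge, and (17) gives

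$$v\to0,\qquad \xi\to0,\qquad \sigma F\to1,\qquad x^2\to x_0^2=1+\frac1{2\sigma^2}.$$

The positive ratio $\Theta=\sigma v/\xi$ obeys

$$\Theta'=\sqrt3\,\sigma F(1+\Theta^2)-2x\Theta. \tag{18}$$

If $\sigma>1/2$, then $x_0<\sqrt3$. Eventually $\Theta'\ge\varepsilon(1+\Theta^2)$ for some $\varepsilon>0$, and $\Theta$ blows up. So $\sigma\le1/2$, that is, $c\ge-1/4$.

Conversely, let $0<\sigma\le1/2$. Regard (17) as a system for $(v,\xi)$, with $F$ and $x$ the positive roots of their constraints. It implies $x'=-v^2$. On the ray $\Theta=1$, $\xi>0$ we have

$$x^2-3\sigma^2F^2=(1-3\sigma^2)F^2+1-\frac1{2\sigma^2}>\frac1{2\sigma^2}-2\ge0,$$

so $\Theta'<0$ there by (18). Start an orbit on this ray.

Towards the future it keeps $0<\Theta<1$ and $\xi>0$. It is bounded and exists for all time.

Towards the past it keeps $\Theta>1$ while $\xi$ grows. There $0<x^2-x_0^2\le-x'\le2x^2$. The lower bound on $-x'$ makes $x$ blow up at a finite time, which we call $\tau=0$. The upper bound gives $x\ge1/(2\tau)$, so $S\to0$. Since $y>0$ and $x'<0$ throughout, the model is viable. We conclude:

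**Theorem 4.** *A viable curved model with ten RCs exists if and only if $k=-1$ and $-1/4\le c<0$. Every such model has $-\mu/3<p<\mu$ throughout, and $w\to-1/3$ at late times.*

Table 2 contains explicit viable models. Take the second row with $C>0$ and $\delta\le0$, after the last zero of $S$. There $y=6/(1-f^2)$, where $f=2\sinh\tau/\sinh(2\tau+\delta)$ decreases from $1$ to $0$. Hence $y>6$ and $y'<0$. Equation (5) gives $x'<0$, and $x$ decreases to $2$.

The closed models of the first row with $C>0$ run from a big bang to a big crunch. They have $y\ge0$ and, by (5), $x'\le0$. They therefore satisfy the dominant and strong energy conditions. In agreement with Theorem 4, their Ricci tensor degenerates at isolated instants.

## 5 Discussion

The curved cases left open in [1, 2] cannot in general be integrated. Only one has a general solution by quadratures, namely ten RCs with $c=-1/6$, and that solution is elementary. Theorems 1 and 3 concern the general solution. They do not exclude particular elementary solutions at other values of $c$, such as de Sitter spacetime at $c=-1/3$ for MCs and $c=1/3$ for RCs.

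The physical content of the symmetry can be determined without an explicit solution. Among viable curved models, ten MCs select a closed universe that ends up accelerating, with limiting $w$ between $-2/3$ and $-1/3$. Ten RCs select an open universe that always decelerates. In particular, no viable curved model admits both ten MCs and ten RCs, and neither symmetry allows such a model to approach $w=-1$.
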